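\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\hG}{\widehat G}

\title{The compatibility JSJ decomposition of generalized
Baumslag--Solitar groups is not computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $GBS_n$ group is the fundamental group of a finite graph of groups
whose vertex and edge groups are $\Z^n$. We prove that, for every
$n\geq1$, no algorithm decides whether the compatibility JSJ tree of a
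$GBS_n$ group is trivial, over $\Z^n$, over abelian groups, or over small
groups. This settles a question left open by Beeker.
\end{abstract}

\section{Introduction}

JSJ decompositions came to group theory from the topology of
$3$-manifolds. They were constructed for finitely presented groups by
Rips and Sela \cite{RS}, Dunwoody and Sageev \cite{DS}, and Fujiwara and
Papasoglu \cite{FP}. Forester \cite{For03} used generalized
Baumslag--Solitar groups to show how far they are from being unique. To
obtain a canonical object, Guirardel and Levitt \cite{GL} introduced the
compatibility JSJ tree, and proved that it exists for finitely presented
groups. This paper is about the possibility of computing it.

A \emph{$GBS_n$ group} is the fundamental group of a finite graph of
groups with all vertex and edge groups isomorphic to $\Z^n$. The
associated trees are \emph{$GBS_n$ trees}, and we write $GBS$ for $GBS_1$.
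If the ranks are allowed to vary, one gets the larger class of
\emph{$vGBS$ groups}.

Two $G$-trees are \emph{compatible} if both are collapses of a third one.
A tree $T$ \emph{dominates} $S$ if the vertex stabilizers of $T$ fix
points in $S$. Given a family $\mathcal A$ of subgroups, a tree is
\emph{over $\mathcal A$} if its edge stabilizers lie in $\mathcal A$. Such
a tree is \emph{universally compatible} if it is compatible with all trees
over $\mathcal A$, and it is a \emph{compatibility JSJ tree} if it also
dominates all universally compatible trees. Thus the compatibility JSJ
tree is trivial exactly when the point is the only universally compatible
tree.

We call a group \emph{small} if it has no non-abelian free subgroup. An
\emph{$n$-family} is a family of small subgroups which is stable under
conjugating and taking subgroups, and contains all copies of $\Z^n$.
Examples are the free abelian subgroups of rank at most $n$ (we then say
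\emph{over $\Z^n$}), the abelian subgroups, and the small subgroups.

Beeker \cite{Bee} described the compatibility JSJ tree of $GBS_n$ groups
over $\Z^n$, and that of $vGBS$ groups over abelian groups. He proved that
the second one cannot be constructed by an algorithm. His examples are
obtained by adding edges with cyclic groups to a group $\Z^4\rtimes F$ of
Bogopolski, Martino and Ventura \cite{BMV}, so they mix two ranks and rely
on an unsolvable conjugacy problem. For $GBS_n$ groups he left the question
open (see the comment after \cite[Theorem~1.2]{Bee}). We answer it in
every rank. Throughout, $\K\subset\N$ is the halting set.

\begin{theorem}\label{main}
There is a computable sequence of $GBS$ groups $\hG_k$, $k\in\N$, given
by labelled graphs which differ only in the value of one label, with the
following property. For every $n\geq1$ and every $n$-family $\mathcal A$,
the compatibility JSJ tree of the $GBS_n$ group $\hG_k\times\Z^{n-1}$ over
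$\mathcal A$ is trivial if and only if $k\in\K$.

In particular, for each $n\geq 1$, no algorithm constructs the
compatibility JSJ tree of $GBS_n$ groups over $\Z^n$, over abelian groups,
or over small groups, or even decides whether it is trivial.
\end{theorem}

The essential case is $n=1$. Here an ordinary JSJ tree is part of the
input, and the conjugacy problem is solvable (see \cite[Section~3.3]{ACK}
for references), so Beeker's argument has no analogue. The same examples
give a statement which does not mention compatibility.

\begin{theorem}\label{split}
No algorithm decides whether a given $GBS$ group splits over a given
cyclic subgroup.
\end{theorem}

It is stated without proof in \cite{Bee}, in the same comment, that the
construction is algorithmic if no vertex group is conjugate to a proper
subgroup of itself. In rank at least two this fails, even if the
hypothesis is imposed on all JSJ trees.

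\begin{theorem}\label{immobile}
Let $n\geq2$. Consider the $GBS_n$ groups in which no vertex or edge
stabilizer of any JSJ tree is conjugate to a proper subgroup of itself.
No algorithm constructs the compatibility JSJ tree of these groups over
$\Z^n$, over abelian groups, or over small groups.
\end{theorem}

Finally, we show in Section \ref{algo} that, for non-small $GBS_n$ groups,
triviality of the compatibility JSJ tree over $\Z^n$ is semi-decidable. So
this problem is equivalent to the halting problem.

To prove Theorem \ref{main} we make the deformation space of a $GBS$ group
simulate a counter machine. The graph has two vertices joined by an edge,
many loops which can never move, and one loop which can. The label of the
moving loop records the state, and the label of the edge records the
counters. The loop can pass to the other vertex only when the primes of
the second label all occur in the first, and this provides the tests of
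the machine. This passage is the \emph{connection move} of Ascari,
Casals-Ruiz and Kazachkov \cite{ACK}. A theorem of Clay and Forester
\cite{CF09} lets us check that nothing else can happen. As in \cite{Bee},
the undecidable event is that some edge can be made to slide along a
given one. We do not use Beeker's description of the compatibility JSJ
tree.

\section{Preliminaries}\label{prelim}

All $G$-trees are simplicial, without inversion, and minimal. A
\emph{one-edge tree} has one orbit of unoriented edges. We write $\ell_T$
for the translation length in $T$. The \emph{deformation space}
$\mathcal D_T$ consists of the trees with the same elliptic subgroups as
$T$. A tree is \emph{reduced} unless some edge, with endpoints in distinct
orbits, has the same stabilizer as one of them. Collapsing the orbit of
such an edge is an \emph{elementary collapse}, and the converse is an
\emph{expansion}. Two cocompact trees are in the same deformation space if
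and only if they are related by finitely many of these operations
\cite[Theorem~1.1]{For02}.

\paragraph{Whitehead moves for labelled graphs}
A graph of infinite cyclic groups is encoded by labelling each end of an
edge with the integer by which the inclusion multiplies. All our labels
are positive. We use three moves, described in \cite[Section~2.2]{CF08}.
\begin{itemize}[noitemsep]
\item \emph{Slide.} If an edge has labels $r$ at $v$ and $r'$ at $v'$, an
end of another edge with label $mr$ at $v$ may be moved to $v'$, where it
gets the label $mr'$. The case $v=v'$ is allowed.
\item \emph{Induction.} At a vertex carrying a loop $(1,u)$, all the other
labels are multiplied, or all divided, by a divisor of $u$.
\item \emph{$\mathcal A^{\pm1}$-move.} A loop $(r,ru)$ at $v$, with $r>1$,
is replaced by a new vertex $w$ carrying a loop $(1,u)$, and an edge with
labels $r$ at $v$ and $m$ at $w$, where $m>1$ divides $u$. The inverse move
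requires that no other edge be incident to $w$.
\end{itemize}

\begin{theorem}[{\cite[Theorem 1.1]{CF09}}]\label{CF}
Two reduced trees in a deformation space of cocompact trees are related by
finitely many slides, inductions and $\mathcal A^{\pm1}$-moves, all
intermediate trees being reduced.
\end{theorem}

\paragraph{Trees over small groups}
Let $L$ be a subgroup of $G$. An \emph{$L$-edge} of a $G$-tree is an edge
$f$ with an endpoint $v$ such that $G_f\subset L\subset G_v$. We say that
$L$ is \emph{shielded} in $G$ if no $G$-tree has an $L$-edge. In
particular, $G$ does not split over a shielded subgroup.

The first two points of the next lemma are standard (see
\cite{For03,GL}). They show that $\mathcal D_T$ is the JSJ deformation
space.

\begin{lemma}\label{small}
Let $G$ be a non-small group with a $GBS_n$ tree $T$, and let $S$ be a
$G$-tree over small groups.
\begin{enumerate}[noitemsep]
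\item The tree $T$ dominates $S$, and each edge stabilizer of $S$ contains
an edge stabilizer of $T$.
\item If $S$ is over $\Z^n$, it is a collapse of a tree of $\mathcal D_T$.
\item If $L$ is elliptic in $T$ and is not shielded, some reduced tree of
$\mathcal D_T$ has an $L$-edge.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Suppose that an element $a$ of a vertex stabilizer $G_v$ of $T$ is
hyperbolic in $S$. Each conjugate of $a$ has a non-trivial power in $G_v$.
This power commutes with $a$, so it has the same axis. Then $S$ is a line
and $G$ is small, a contradiction. As $G_v$ is finitely generated, it is
elliptic in $S$. So there is an equivariant map $T\to S$ sending edges to
segments. It is onto by minimality, and the stabilizer of an edge fixes
its image pointwise.

2. By the first point, each edge stabilizer of $S$ has a finite index
subgroup which is elliptic in $T$, so it is elliptic in $T$. Replace each
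vertex $x$ of $S$ by a copy of $T$ with its $G_x$-action. Attach each end
of an edge of $S$, equivariantly, to a vertex fixed by the stabilizer of
this edge, and take the minimal subtree. The result refines $S$. Its
elliptic subgroups are those which are elliptic in both $S$ and $T$, so it
belongs to $\mathcal D_T$.

3. Some one-edge tree has an $L$-edge $f$, with $G_f\subset L\subset G_v$.
Apply the previous construction, attaching the end of $f$ at $v$ to a
vertex fixed by $L$. We get a tree of $\mathcal D_T$ with an $L$-edge. It
remains to see that an elementary collapse leaves an $L$-edge. This is
clear if $f$ is not collapsed. Otherwise $f$ has an endpoint $v'$ with
$G_{v'}=G_f$, at which it is the only edge of its orbit. By minimality
there is another edge $f'$ at $v'$. We have $G_{f'}\subset G_f\subset L$,
and $L$ fixes the image of $v'$, so $f'$ becomes an $L$-edge.
\end{proof}

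\paragraph{Compatibility lemmas}
The first lemma produces universally compatible trees.

\begin{lemma}\label{compatible}
Take a $GBS_n$ graph of groups for $G$, and attach a new vertex with group
$C\simeq\Z^n$ by an edge with group $L\simeq\Z^n$. Assume that
$\hG=G*_LC$ is not small, that $[C:L]$ is prime, and that all edge groups
have odd index in the adjacent vertex groups. If $L$ is shielded in $G$,
then the Bass--Serre tree $S_0$ of $G*_LC$ is compatible with every
$\hG$-tree $S$ over small groups.
\end{lemma}

\begin{proof}
Let $T$ be the $GBS_n$ tree of $\hG$. Its vertex stabilizers are abelian.
By induction on the length, the stabilizer of a path starting at $v$ has
odd index in $\hG_v$. An element exchanging two edges of $T$ would be
elliptic and have an orbit of size two, so there is none. The same then
holds in the collapse $S_0$. A small group acting on a tree fixes a
vertex, fixes an end, or preserves a line. Since no element reverses a
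line of $S_0$, \emph{every small subgroup fixes a vertex or an end of
$S_0$}.

Let $e=[x_G,x_C]$ be the edge of $S_0$ whose endpoints are fixed by $G$
and $C$. Let $Y\subset S$ be the minimal $G$-subtree, or a vertex fixed by
$G$ if there is one. By Lemma \ref{small}, $C$ fixes a vertex $s$ of $S$,
which we choose as close as possible to $Y$. Let $Y'$ be the convex hull
of $Y\cup Gs$. Define a refinement $Z$ of $S_0$ by replacing $x_G$ with
$Y'$ and attaching $e$ at $s$, equivariantly. Call the edges coming from
$S_0$ \emph{horizontal}, and the others \emph{vertical}. There is an
equivariant map $\psi:Z\to S$ which is the inclusion on $Y'$ and sends $e$
to $s$. It is onto. We claim that it is just the collapse of the
horizontal edges. The minimal subtree of $Z$ is then a common refinement.

If not, there are distinct oriented vertical edges $f,f'$ with the same
image $\sigma$, whose initial vertices are joined by a horizontal path.
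This path is not trivial, since $\psi$ is injective on each copy of $Y'$.
It projects to a segment $[x,x']$ of $S_0$. The small group $\hG_\sigma$
fixes a vertex or an end $\xi$ of $S_0$. After exchanging $f$ and $f'$ if
necessary, the first edge of $[x,x']$ points from $x$ towards $\xi$. The
group $\hG_f$ fixes $x$ and $\xi$, so it fixes this edge. Translating, we
may assume that this edge is $e$. Then $f$ is an edge of $Y'$ starting at
$s$, and $G_f\subset L\subset G_s$.

As $L$ is shielded, $s\notin Y$. So $f$ is the only edge of $Y'$ at $s$,
it points towards $Y$, and $G_s=G_f=L$. Hence $e$ is the only horizontal
edge at $s$, and the horizontal component of $s$ is the star of $x_C$. It
follows that $f'=cf$ for some $c\in C\setminus L$. Then $\sigma$ is fixed
by $\langle L,c\rangle=C$, which contradicts the choice of $s$.
\end{proof}

The next two lemmas restrict universally compatible trees. The elements
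$z$ in Lemma \ref{twist} play a role close to that of the potentially
bi-elliptic elements of \cite{Bee}.

\begin{lemma}\label{star}
Let $T$ be a non-trivial locally finite $G$-tree, and $S$ a one-edge tree
compatible with $T$. Then $S$ is a collapse of $T$, or of a tree obtained
from $T$ by replacing the vertices of one orbit by finite stars. In
particular $\ell_S\leq3\ell_T$, and the edge stabilizers of $S$ are
elliptic in $T$.
\end{lemma}

\begin{proof}
Take a common refinement in which no edge is collapsed in both $S$ and
$T$. By minimality, the preimage $Y_v$ of a vertex $v$ of $T$ is spanned
by the attaching points of the edges at $v$, so it is finite. The edges of
all the trees $Y_v$ survive in $S$, so they lie in one orbit. Thus $G_v$
is transitive on the edges of $Y_v$. It also fixes a vertex of $Y_v$, so
$Y_v$ is a star or a point. A segment whose image in $T$ has length $j$
therefore has length at most $3j+2$.
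\end{proof}

\begin{lemma}\label{twist}
Let $T$ be a $GBS_n$ tree, and let $G=H*_KH'$ be the splitting given by a
separating edge of $T/G$, with $H$ not small. Let $S$ be compatible with
all $GBS_n$ trees of $G$. Then every $z\in H$ which centralizes $K$ is
elliptic in $S$.
\end{lemma}

\begin{proof}
Suppose that $z$ is hyperbolic in $S$. Collapsing, we may assume that $S$
is a one-edge tree. Let $\tau$ be the automorphism which is the identity
on $H$ and conjugation by $z$ on $H'$. Lemma \ref{star}, applied to the
images of $T$ under the powers of $\tau$, gives
$\ell_S\circ\tau^j\leq3\ell_T$. Hence
\begin{equation}\label{bounded}
\ell_S(gz^jg'z^{-j})\leq3\ell_T(gg')\qquad(g\in H,\ g'\in H',\ j\in\N).
\end{equation}

The element $z$ is hyperbolic in $T$ too. Denote its attracting and
repelling ends, in either tree, by $z^+$ and $z^-$. The stabilizer of an
end of $T$ is metabelian, so some $g\in H$ moves $z^+$ in $T$. The axis of
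$z$ lies in the subtree of $T$ which collapses to the vertex $H$ of the
amalgam. Any $g'\in H'\setminus K$ sends this subtree to a disjoint one,
so it moves $z^-$ in $T$. We also have $gz^+\neq z^+$ and $g'z^-\neq z^-$
in $S$. Indeed, if two axes share a ray in $S$, their lifts to a common
refinement share infinitely many edges, hence a ray, and so do the axes
in $T$.

Let $o$ be a point on the axis of $z$ in $S$. The path through the points
\[o,\quad go,\quad gz^jo,\quad gz^jg'o,\quad gz^jg'z^{-j}o,\]
extended periodically, has two segments of length $j\ell_S(z)$ in each
period, separated by segments of fixed length. Since $gz^+\neq z^+$ and
$g'z^-\neq z^-$, the overlap of two consecutive long segments is bounded
independently of $j$. So $\ell_S(gz^jg'z^{-j})=2j\ell_S(z)+O(1)$, which
contradicts \eqref{bounded}.
\end{proof}

\paragraph{Counter machines}
By Minsky \cite{Min}, there is a deterministic counter machine which,
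started in a state $q_0$ with $k$ in the first counter and $0$ in the
others, reaches its halting state $q_*$ if and only if $k\in\K$. We may
assume the following.
\begin{enumerate}[label=(M\arabic*),noitemsep]
\item No infinite run from an input has an eventually periodic sequence of
states.
\item Each state has a \emph{type}, $1$ or $2$, every step changes the
type, and $q_0,q_*$ have type $1$.
\item There is a counter which increases at every step.
\end{enumerate}
For (M1), after each original step, increase a new counter, then move its
content to another new counter and back. The gaps between original steps
then tend to infinity. For (M2), insert a new state in the middle of each
transition. For (M3), add one more counter and let every step increase it.
We also discard the states which cannot be reached from $q_0$ in the
transition diagram.

Following Minsky and Conway \cite{Con}, we record the counters as the
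exponents of distinct odd primes in an integer $N$, the first prime being
$3$. Let $M$ be the product of these primes. For each state $q\neq q_*$ and
each $r\in\{0,\dots,M-1\}$ there is then one \emph{instruction}
\[\eps:\quad(q,N)\longmapsto(q',\rho N)\qquad\text{for }N\equiv r \pmod M.\]
Here $\rho$ is a positive rational number, $\rho r$ is an integer, and
$\rho M$ is an odd integer. These arrows define a graph on the pairs
$(q,N)$ with $N$ a positive integer. Let $X_k$ be the connected component
of $(q_0,3^k)$, ignoring orientations. By determinism, the runs from any
two points of $X_k$ merge. So $q_*$ occurs in $X_k$ if and only if
$k\in\K$.

We turn the machine into a connected bipartite graph of groups $\Lambda$.
Choose distinct odd primes not dividing $M$: one prime $d_\eps$ for each
instruction, and one more prime $d_*$. Let $d$ be a positive power of
their product such that $d\equiv1\pmod M$. The vertices of $\Lambda$ are
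the states, with groups $A_q=\Z^2$. The instruction $\eps$ above gives an
edge from $q$ to $q'$ with group
\[A_\eps=\{(x,y)\in\Z^2 : d_\eps\mid y,\ x\equiv ry \pmod M\}.\]
It maps to $A_q$ by inclusion, and to $A_{q'}$ by $(x,y)\mapsto(\rho x,y)$.
The two images have odd indices $Md_\eps$ and $\rho Md_\eps$.

Fix $k$. A pair $(q,\alpha)$, with $\alpha\in A_q$, is \emph{accessible}
if it is obtained from $(q_0,(3^k,d))$ by repeatedly replacing one image
of an element of an edge group by its other image. Since $(N,d)\in A_\eps$
if and only if $N\equiv r\pmod M$, we obtain:

\begin{lemma}\label{access}
The accessible pairs are the pairs $(q,(N,d))$ with $(q,N)\in X_k$. In
particular their vectors are non-zero, and one of them has state $q_*$ if
and only if $k\in\K$.\qed
\end{lemma}

\section{\texorpdfstring{Compatibility JSJ tree of $GBS$ groups}
{Compatibility JSJ tree of GBS groups}}\label{rankone}

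\subsection{Construction}

All primes chosen in this section are odd and distinct. We first choose
two primes $p$ and $h$. For each edge $\eps$ of $\Lambda$ we choose a set
$P_\eps$ of three primes, with product $\pi_\eps$. For a state $q$, let
$P_q$ be the union of the sets $P_\eps$ over the edges incident to $q$. By
(M2), distinct states of the same type have disjoint sets $P_q$.

Send the three primes of $P_\eps$ to $\beta_1$, $\beta_2$ and
$-\beta_1-\beta_2$, where $\beta_1,\beta_2$ is a basis of $A_\eps$. This
defines a homomorphism $\varphi_\eps$ from the subgroup
$\langle P_\eps\rangle$ of $\Q_{>0}$ onto $A_\eps$, which kills
$\pi_\eps$. Composing with the edge maps of $\Lambda$, we get
homomorphisms $\varphi_q:\langle P_q\rangle\to A_q$.

\paragraph{Roads}
Take two vertices $v_1$ and $v_2$. We attach loops to them, which we call
\emph{roads}. In the list below, $c$ and $c'$ stand for new primes, chosen
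afresh for each road and called \emph{markers}. For each state $q$ of type
$i$, the \emph{roads of $q$} are the following loops at $v_i$.
\begin{enumerate}[label=(R\arabic*)]
\item For each pair of distinct edges $\eps,\eps'$ at $q$, a loop
$(c\pi_\eps,c\pi_{\eps'})$.
\item For each element of a finite generating set of $\ker\varphi_q$, a
loop $(c\lambda,c'\lambda')$. Here the element is written
$\lambda/\lambda'$, where $\lambda,\lambda'\in\langle P_q\rangle$ are
integers divisible by the square of every prime of $P_q$.
\end{enumerate}
Fix an edge $\eps_*$ at $q_*$, and let $\Omega=\prod_\eps\pi_\eps$. There
is one last road.
\begin{enumerate}[label=(R\arabic*),start=3]
\item A loop $(c^2\pi_{\eps_*},\,ch\Omega)$ at $v_1$.
\end{enumerate}
The road labels are greater than $1$ and prime to $p$, and none of them
divides another.

Choose one more marker $c_0$, which appears in no road. Let $\kappa$ be
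the square of the product of all markers, and put $u_\eps=\kappa\pi_\eps$.
Let $U_\eps$ and $U_q$ be the subgroups of $\Q_{>0}$ generated by the
markers together with $P_\eps$ and $P_q$ respectively. Extend
$\varphi_\eps$ and $\varphi_q$ to these groups by sending the markers to
$0$. Then $\varphi_\eps(u_\eps)=0$, and the integers of $U_\eps$ are the
divisors of the powers of $u_\eps$.

\paragraph{Configurations}
A \emph{configuration} is a connected labelled graph which consists of
$v_1$, $v_2$, the roads, possibly a third vertex $w$, and exactly one
further oriented edge leaving each vertex. These further edges are called
\emph{arrows}, and we require that:
\begin{itemize}[noitemsep]
\item the arrow $f_i$ leaving $v_i$ has initial label $p$;
\item the arrow leaving $w$ is a loop with initial label $1$;
\item an arrow ending at $v_1$ or $v_2$ has terminal label divisible by
$p$.
\end{itemize}
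The \emph{weight} of an arrow is its terminal label, divided by $p$ if it
ends at $v_1$ or $v_2$. Weights extend multiplicatively to paths of
arrows, an arrow crossed backwards contributing the inverse of its weight.
The arrows form a connected graph with exactly one cycle, and this cycle
is coherently oriented. We call $u$ its weight. We call $\delta$ the
weight of a path of arrows from $v_2$ to $v_1$; it is defined up to a
power of $u$.

Two kinds of configurations have names.
\begin{itemize}[noitemsep]
\item In $\Gamma_i(u,m)$ there is no vertex $w$, the arrow $f_i$ is a loop
of weight $u$, and $f_{3-i}$ ends at $v_i$ with weight $m$.
\item In $\Delta(u;m_1,m_2)$ the loop at $w$ has weight $u$, and each
$f_i$ ends at $w$ with weight $m_i$.
\end{itemize}
Note that $\Gamma_1(u,m)$ is an elementary collapse of $\Delta(u;1,m)$,
and $\Gamma_2(u,m)$ is an elementary collapse of $\Delta(u;m,1)$.

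\begin{definition}\label{groups}
Fix an edge $\eps_0$ at $q_0$. The vector $(3^k,d)$ lies in some edge
group at $q_0$, so we can compute an integer $m_k\in U_{q_0}$ with
$\varphi_{q_0}(m_k)=(3^k,d)$. Let $G_k$ be the group of the labelled graph
$\Gamma_1(u_{\eps_0},m_k)$, and let $a$ generate the group of $v_1$. We put
\[L=\langle a^{c_0h}\rangle,\qquad
\hG_k=\langle G_k,b\mid b^h=a^{c_0h}\rangle=G_k*_L\langle b\rangle .\]
\end{definition}

A labelled graph for $\hG_k$ is obtained by attaching at $v_1$ an edge $e$
with labels $c_0h$ and $h$. Only the label $pm_k$ depends on $k$.

\subsection{Universal compatibility}

In this subsection we assume $k\notin\K$, and we prove that $L$ is
shielded in $G_k$.

Let $q$ be a state of type $i$, and $\eps$ an edge at $q$. A configuration
is \emph{legal at $(q,\eps)$} if:
\begin{enumerate}[label=(\alph*),noitemsep]
\item $u=u_\eps$, all weights lie in $U_q$, and $(q,\varphi_q(\delta))$ is
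accessible;
\item the weight of $f_i$ lies in $U_\eps$, and if $f_i$ ends at $v_{3-i}$
then all weights lie in $U_\eps$.
\end{enumerate}
Since $\varphi_q(u_\eps)=0$, the vector $\varphi_q(\delta)$ is well
defined. The graph defining $G_k$ is reduced and legal at $(q_0,\eps_0)$.

\begin{lemma}\label{legal}
If a slide, an induction or an $\mathcal A^{\pm1}$-move takes a reduced
legal configuration to a reduced graph, then this graph is a legal
configuration. The group of $v_1$ is unchanged, up to conjugacy.
\end{lemma}

\begin{proof}
Suppose that the configuration is legal at $(q,\eps)$, with $q$ of type
$i$. We begin with two remarks.

First, \emph{if an arrow ends at $v_j$, we may assume $i=j$}. Indeed,
suppose that an arrow ends at $v_{3-i}$. Either it is $f_i$, or $f_{3-i}$
is a loop, necessarily of weight $u_\eps$. In both cases (b) shows that
all weights lie in $U_\eps$. Let $q'$ be the other endpoint of $\eps$.
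Then $\varphi_q(\delta)$ and $\varphi_{q'}(\delta)$ are the two images of
$\varphi_\eps(\delta)$, so the configuration is also legal at $(q',\eps)$.

Second, \emph{no arrow ending at $v_1$ or $v_2$ has weight $1$}. If it is a
loop, its weight is $u_\eps$. Otherwise its weight is a value of
$\delta^{\pm1}$, and $\varphi_q(\delta)\neq0$ by Lemma \ref{access}.

An end of a road cannot slide, since its label is divisible neither by $p$
nor by another road label. The initial end of $f_1$ or $f_2$ cannot slide
along another edge, by the second remark. The initial end of the loop at
$w$ cannot slide, because the graph is reduced. Sliding its terminal end
would give a graph which is not reduced. Three cases remain.

\begin{enumerate}[leftmargin=*]
\item \emph{The terminal end of an arrow $f$ slides along a road.}

By the first remark we may assume that this happens at $v_i$. A label of
the road divides the weight of $f$, so it lies in $U_q$. The road is not
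(R3), because $h\notin U_q$ and $q\neq q_*$ by Lemma \ref{access}. So it
is a road of $q$. The weight of $f$ is multiplied by an element of $U_q$
killed by $\varphi_q$. Thus all weights stay in $U_q$, and
$\varphi_q(\delta)$, computed along a fixed path, does not change.

If $f$ is not on the cycle, then $f=f_{3-i}$, and $f_i$ does not end at
$v_{3-i}$. The result is legal at $(q,\eps)$.

If $f$ is on the cycle, its weight divides $u_\eps=\kappa\pi_\eps$. No
label of type (R2) divides this number. So the road has labels
$(c\pi_\eps,c\pi_{\eps'})$, and the slide replaces the factor $\pi_\eps$
by $\pi_{\eps'}$. The new cycle has weight $u_{\eps'}$, so its arrows have
their weights in $U_{\eps'}$. This cycle is either the loop $f_i$ or the
union of $f_1$ and $f_2$. In both cases the result is legal at
$(q,\eps')$.

\item \emph{The terminal end of $f_1$ or $f_2$ slides along another
arrow.}

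The result is a configuration. The new arrow has the endpoints and the
weight of the path formed by the two old ones. So the set of weights of
closed paths of arrows is unchanged, and so is the set of weights of paths
from $v_2$ to $v_1$. Hence $u$ and $\delta$ are unchanged, and (a) is
preserved.

If all weights lie in $U_\eps$, they still do after the slide. Otherwise,
by (b), the weight of $f_{3-i}$ has a prime factor outside $U_\eps$, and
$f_i$ does not end at $v_{3-i}$. Then $f_i$ cannot slide forwards along
$f_{3-i}$. It cannot slide backwards along it either, since its weight
lies in $U_\eps$. So $f_i$ stays in place or slides along the loop at $w$,
and (b) is preserved.

\item \emph{The move is an induction or an $\mathcal A^{\pm1}$-move.}

An induction can only take place at $w$. It multiplies the weights of
those $f_j$ which end at $w$ by the same element of $U_\eps$. An
$\mathcal A$-move cannot be applied to a road. So an
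$\mathcal A^{\pm1}$-move exchanges a loop $f_j$ of weight $u$ with an
arrow $f_j$ ending at $w$, whose weight divides $u$. The other arrow ends
at $v_j$ and is not affected. In all cases $u$ and $\delta$ are unchanged,
and (a) and (b) are preserved.
\end{enumerate}
None of these moves changes the groups of $v_1$ and $v_2$.
\end{proof}

\begin{proposition}\label{nonhalting}
If $k\notin\K$, then $L$ is shielded in $G_k$, and the Bass--Serre tree of
$\hG_k=G_k*_L\langle b\rangle$ is compatible with every $\hG_k$-tree over
small groups.
\end{proposition}

\begin{proof}
By Theorem \ref{CF} and Lemma \ref{legal}, every reduced tree in the
deformation space of the graph defining $G_k$ is given by a legal
configuration, and has a vertex $\tilde v_1$ over $v_1$ with stabilizer
$\langle a\rangle$. Each label at $v_1$ is divisible by $p$ or by a marker
other than $c_0$, so it does not divide $c_0h$. Hence $\tilde v_1$ is the
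only vertex fixed by $L$. Road labels are prime to $c_0$ and weights are
prime to $h$, so no label at $v_1$ is divisible by $c_0h$. Hence there is
no $L$-edge.

The group $G_k$ is not small, since it contains the non-ascending HNN
extension given by a road. So $L$ is shielded by Lemma \ref{small}. All
labels are odd and $h$ is prime, so Lemma \ref{compatible} applies.
\end{proof}

\subsection{Triviality}

We now show that the deformations do follow the machine. All of them keep
the group of $v_1$, so they can also be performed with the edge $e$
attached.

\begin{lemma}\label{follow}
Let $(q,\alpha)$ be accessible, with $q$ of type $i$. There is an integer
$m\in U_q$, with $\varphi_q(m)=(-1)^{i-1}\alpha$, such that the graph
defining $G_k$ can be deformed into $\Gamma_i(u_\eps,m)$ for every edge
$\eps$ at $q$.
\end{lemma}

\begin{proof}
Sliding the terminal end of the loop along a road (R1) changes
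$\Gamma_i(u_\eps,m)$ into $\Gamma_i(u_{\eps'},m)$. So the choice of $\eps$
at $q$ does not matter, and the lemma holds for the initial pair.

For integers $m,m'\in U_q$, write $m\sim m'$ if $\Gamma_i(u_\eps,m)$ and
$\Gamma_i(u_\eps,m')$ are related by slides. Sliding $f_{3-i}$ along the
loop gives $m\sim mu_\eps$, for every $\eps$ at $q$. Sliding it along a
road (R2) of $q$ gives $mc\lambda\sim mc'\lambda'$. Let $R\subset U_q$ be
the group generated by these numbers $u_\eps$ and $c\lambda/c'\lambda'$.
Then
\[m/m'\in R\ \Longrightarrow\ m\sim m'.\]
To see this, multiply $m$ and $m'$ by a large power of the product of the
$u_\eps$, which is divisible by every prime of $U_q$. The generators of
$R$ and their inverses can then be applied one at a time. Note also that
$R$ and the markers generate the kernel of $\varphi_q$ on $U_q$.

Assume the lemma for $(q,\alpha)$, with the integer $m$, and assume that
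$\alpha$ is the image of $\beta\in A_\eps$. Choose $m'\in U_\eps$ with
$\varphi_\eps(m')=(-1)^{i-1}\beta$. Multiplying $m'$ by powers of markers,
we arrange that $m/m'\in R$. Multiplying it by a power of $u_\eps$, we
make it an integer. Then $m\sim m'$. There is an integer $m''$ with
$m'm''=u_\eps^j$ for some $j$. If $i=1$, we deform
\[\Gamma_1(u_\eps,m')\to\Delta(u_\eps;1,m')\to\Delta(u_\eps;m'',u_\eps^j)
\to\Delta(u_\eps;m'',1)\to\Gamma_2(u_\eps,m'')\]
by an expansion, inductions, slides along the loop, and an elementary
collapse. This is the connection move of \cite{ACK}. The case $i=2$ is
symmetric. As $\varphi_\eps(m'')=-\varphi_\eps(m')$, the lemma holds for
the image of $\beta$ at the other endpoint of $\eps$.
\end{proof}

\begin{proposition}\label{halting}
If $k\in\K$, then $G_k$ splits over $L$, and every $\hG_k$-tree $S$ which
is compatible with all $GBS$ trees of $\hG_k$ is trivial.
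\end{proposition}

\begin{proof}
By Lemmas \ref{access} and \ref{follow}, we can reach a graph
$\Gamma_1(u_{\eps_*},m)$ with $m\in U_{q_*}$. Slide the terminal end of
the loop along (R3). We obtain $\Gamma_1(u,m)$ with $u=\kappa h\Omega/c$,
where $c$ is the marker of (R3). This number is divisible by every prime
of the construction except $p$. In particular $c_0h$ divides the terminal
label of the loop. An expansion therefore inserts an edge with group $L$
into this loop, and $G_k$ is an HNN extension over $L$.

Let $T$ be the $\hG_k$-tree given by $\Delta(u;1,m)$ with $e$ attached.
Let $x$ generate the stabilizer of a vertex $\tilde w$ over $w$, and let
$t$ be the stable letter of the loop at $w$, so that $txt^{-1}=x^u$.

We claim that \emph{each vertex of $T$ is fixed by $x^{u^j}$ for $j$ large
enough}. For a vertex $y$, let $V_y$ be its stabilizer if $y$ lies over
$w$, and the subgroup of index $p$ in its stabilizer otherwise. Consider an
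edge $[y,y']$, and let $r,r'$ be its labels with the factor $p$ removed.
For each kind of edge, the subgroup of index $r$ in $V_y$ equals the
subgroup of index $r'$ in $V_{y'}$. So a subgroup of $V_y$ of index $I$
divisible by $r$ is a subgroup of $V_{y'}$ of index $Ir'/r$. Each $r$
divides a power of $u$, so the claim follows by moving along a path from
$\tilde w$.

The edges $f_1$ and $f_2$ are separating. Let $H_i$ be the group carried
by the side of $f_{3-i}$ which contains $w$ and $v_i$. Each $H_i$ contains
$x$, $t$ and the group of a road, so it is not small. Together, $H_1$ and
$H_2$ generate $\hG_k$. Let $W_i$ be the normal subgroup of $H_i$
generated by its elements which are elliptic in $T$.

Let $z\in W_i$. Vertex stabilizers are abelian, so by the claim $z$
commutes with $x^{u^j}=t^jxt^{-j}$ for some $j$. Then $t^{-j}zt^j\in H_i$
commutes with $x$, hence with the group of $f_{3-i}$. By Lemma
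\ref{twist}, $z$ is elliptic in $S$. It follows that $W_i$ fixes a vertex
or an end of $S$.

By Lemma \ref{star}, an element which is hyperbolic in $T$ fixes no edge of
$S$. The group $W_i$ contains such an element: take the product of
generators of the stabilizers of the two endpoints of a lift of a road at
$v_i$. This element is elliptic in $S$, so it fixes a single vertex and no
end. Hence $W_i$ fixes a unique vertex $s_i$, and $H_i$ fixes $s_i$ by
normality. Finally, $t$ fixes $s_1$ and $s_2$, and is hyperbolic in $T$.
So $s_1=s_2$, and $\hG_k$ fixes a point of $S$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{split}]
By Lemma \ref{small}, the central factor $\Z^{n-1}$ of
$\hG_k\times\Z^{n-1}$ is elliptic in every tree over small groups. By
minimality it acts trivially. So the trees over small groups are the same
for $\hG_k\times\Z^{n-1}$ and for $\hG_k$. Compatibility has the same
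meaning for both groups, since a common refinement may be taken over small
groups. The trees over $\mathcal A$ are among these trees, and they include
all $\hG_k$-trees with infinite cyclic edge stabilizers. Theorem
\ref{main} now follows from Propositions \ref{nonhalting} and
\ref{halting}. The same propositions show that $G_k$ splits over $L$ if
and only if $k\in\K$, which proves Theorem \ref{split}.
\end{proof}

\section{The case of rank at least two}\label{ranktwo}

We prove Theorem \ref{immobile}, using the graph of groups $\Lambda$
itself. Put
\[E_N=\langle(N,d),(MN,0)\rangle\subset\Z^2,\qquad
L'=\Z\times d_*\Z\subset A_{q_*}.\]
Attach a new vertex to $q_0$ by an edge with group $E_{3^k}$, and call
$J_k$ the fundamental group. Then attach a new vertex, with group $C$, to
$q_*$ by an edge with group $L'$. Both new vertex groups are copies of
$\Z^2$ containing the edge group with index $3$. We get a $GBS_2$ group
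$\widehat J_k=J_k*_{L'}C$, with tree $T$. All indices are odd and greater
than $1$, and $\pi_1(\Lambda)$ is not small.

As vertex groups are abelian, a subgroup which fixes a vertex of $T$ over
$q$ has a well-defined image in $A_q$.

\begin{lemma}\label{fixed}
Let $F$ be the stabilizer of an edge of $T$, and suppose that $F$ fixes a
vertex over a state $q$.
\begin{enumerate}[noitemsep]
\item If the edge lies over an instruction $\eps$, then $q$ is an endpoint
of $\eps$, and the image of $F$ in $A_q$ is that of $A_\eps$. If it lies
over the edge carrying $L'$, then $q=q_*$ and the image is $L'$.
\item If it lies over the edge carrying $E_{3^k}$, the image is $E_N$ with
$(q,N)\in X_k$. Crossing an edge over $\eps$ which is fixed by $F$
applies $\eps$ to $(q,N)$, forwards or backwards.
\end{enumerate}
\end{lemma}

\begin{proof}
The edge groups at $q$ project to the second coordinate onto groups of the
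form $d_\eps\Z$, $d_*\Z$ or $d\Z$, and $\Lambda$ has no loop. So a group as
in the first point is contained in no other edge group at $q$. It
therefore fixes only edges of its own orbit, and the first point follows.

For the second, $E_N\subset A_\eps$ if and only if $N\equiv r\pmod M$, and
the edge map then sends $E_N$ onto $E_{\rho N}$. Conversely, if $E_{N'}$
lies in the image of this map, then $(N'/\rho,d)\in A_\eps$, so
$N'=\rho N$ with $N\equiv r\pmod M$. A visit to one of the two new
vertices does not change the image in $A_q$.
\end{proof}

\begin{lemma}\label{noshrink}
No vertex or edge stabilizer $K$ of a tree of $\mathcal D_T$ is conjugate
to a proper subgroup of itself.
\end{lemma}

\begin{proof}
The group $K$ fixes a vertex $v$ of $T$, and by Lemma \ref{small} it
contains an edge stabilizer $F$ of $T$. Suppose that
$K\subsetneq gKg^{-1}$. Then $F$ fixes $g^jv$ for all $j\geq0$, and has
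index at least $2^j$ in its stabilizer. So we are in the second case of
Lemma \ref{fixed}.

The path formed by the segments $g^j[v,gv]$ is fixed by $F$ and has a
periodic projection. Delete the visits to the two new vertices. We get a
closed path $\omega$ of $\Lambda$ such that $\omega^\infty$ lifts to a
walk in $X_k$ along which $N$ is unbounded. Deleting a backtrack preserves
the existence and the endpoint of a lift. So $\omega$ is not
null-homotopic and, after changing the starting point, we may assume that
it is cyclically reduced.

At most one instruction applies at a point of $X_k$, so a backward step
followed by a forward step is a backtrack. Hence the steps of $\omega$ are
all backward or all forward. The first case contradicts (M3). In the
second we have an infinite run in $X_k$ with a periodic sequence of
states. It merges with the run from $(q_0,3^k)$, which contradicts (M1).
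\end{proof}

\begin{proposition}\label{element}
Let $z=ab$, where $a\in A_{q_*}\setminus L'$ and $b\in C\setminus L'$. Over
any $2$-family, $z$ is elliptic in the compatibility JSJ tree of
$\widehat J_k$ if and only if $k\in\K$.
\end{proposition}

\begin{proof}
Suppose $k\notin\K$. By Lemma \ref{fixed}, $L'$ contains no edge
stabilizer of the $GBS_2$ tree of $J_k$: the group $d_\eps\Z$ is not
contained in $d_*\Z$, and $q_*$ does not occur in $X_k$. By the first
point of Lemma \ref{small}, no one-edge $J_k$-tree has an edge stabilizer
in $L'$. So $L'$ is shielded in $J_k$. By Lemma \ref{compatible}, the tree
of $J_k*_{L'}C$ is universally compatible. The element $z$ is hyperbolic
in this tree, hence in any tree which dominates it.

Suppose $k\in\K$. Following the run of the machine, we conjugate $E_{3^k}$
within $\pi_1(\Lambda)$ to a subgroup $E_N$ of $A_{q_*}$. This subgroup
lies in $L'$, so it commutes with $z$. Thus a conjugate of $z$ in
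$H=\pi_1(\Lambda)*_{L'}C$ centralizes $E_{3^k}$. By Lemma \ref{twist}, $z$
is elliptic in every universally compatible tree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{immobile}]
To construct a tree means to output its quotient graph of groups, with
stable letters and generators of the vertex and edge groups written as
words in the given generators. The edge groups of a compatibility JSJ tree
are elliptic in $T$, by Lemma \ref{star}. Membership in them is therefore
decidable, using normal forms and linear algebra. So one can write $z$ in
terms of the output, reduce it cyclically, and decide whether it is
elliptic. For $n=2$ the theorem follows from Lemma \ref{noshrink} and
Proposition \ref{element}. For $n>2$ we take the product with $\Z^{n-2}$,
which acts trivially on all the trees involved, as in the proof of Theorem
\ref{main}.
\end{proof}

\section{Algorithmic complexity}\label{algo}

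Theorem \ref{main} reduces the halting problem to the triviality of the
compatibility JSJ tree. Over $\Z^n$ there is also a reduction in the other
direction.

\begin{proposition}
There is an algorithm which, given a $GBS_n$ graph of groups whose
fundamental group $G$ is not small, stops if and only if the compatibility
JSJ tree of $G$ over $\Z^n$ is trivial.
\end{proposition}

\begin{proof}
We may assume that the given tree $T$ is reduced. A star as in Lemma
\ref{star} is determined by the way in which the finitely many edges at a
vertex of $T$ are distributed among its vertices. So we can list the
one-edge trees $S_1,\dots,S_l$ compatible with $T$, and they are all over
$\Z^n$. The compatibility JSJ tree is trivial if and only if no $S_j$ is
universally compatible. By Lemma \ref{small}, this means that each $S_j$
is incompatible with some $T'\in\mathcal D_T$.

Using expansions and elementary collapses, we can enumerate
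$\mathcal D_T$ by marked graphs of finitely generated free abelian groups.
Their length functions are computable. As $G$ is not small, the trees
$S_j$ and $T'$ are irreducible. Two irreducible minimal trees are
compatible if and only if the sum of their length functions is a length
function \cite[Theorem~A.10]{GL}. By Parry \cite{Par}, length functions
are characterized by the Culler--Morgan axioms, each of which is a
condition on the lengths of finitely many words in an arbitrary pair of
elements. It is therefore enough to search, for each $j$, for a tree $T'$
and a pair of elements on which $\ell_{S_j}+\ell_{T'}$ violates an axiom.
\end{proof}

\end{document}
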